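\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Rf}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\title[Schoen's theorem for fully nonlinear curvature equations]{Schoen's theorem for fully nonlinear curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an embedded hypersurface of $\R^{n+1}$ with two flat ends is rotationally symmetric if its principal curvatures satisfy a uniformly elliptic equation of minimal type. The dimension is arbitrary, the equation need not be differentiable, and no expansion or rate of decay is assumed at infinity. This extends Schoen's 1983 characterization of the catenoid.
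\end{abstract}

\maketitle

\section{Introduction}

This paper belongs to the line of uniqueness results for complete hypersurfaces which began with Schoen's characterization of the catenoid \cite{Sc}. We consider \emph{Weingarten equations}
\begin{equation}\label{main}
W(\kappa_1,\ldots,\kappa_n)=0\qquad\text{on }\Sigma .
\end{equation}
Here $\Sigma$ is a connected, properly embedded $C^2$ hypersurface of $\R^{n+1}$ without boundary, $n\ge2$, and $\kappa=(\kappa_1,\ldots,\kappa_n)$ are its principal curvatures with respect to a continuous unit normal $\nu$. Our convention is that the graph of a convex function has nonnegative curvatures for the upward normal.

We write the points of $\R^{n+1}$ as $(x,z)\in\R^n\times\R$. We say that $\Sigma$ has \emph{two graphical ends} if, for some $\rho>0$ and some $C^2$ functions $u_-<u_+$ on $\{|x|\ge\rho\}$,
\begin{equation}\label{ends}
\Sigma\cap\{|x|\ge\rho\}=\{z=u_-(x)\}\cup\{z=u_+(x)\},\qquad \Sigma\cap\{|x|\le\rho\}\ \text{ is compact}.
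\end{equation}
The ends are \emph{flat} if $Du_\pm(x)\to0$ as $|x|\to\infty$.

Schoen proved that a connected minimal hypersurface with two ends, both regular at infinity, is a catenoid. Regularity at infinity means that each end has an expansion of the same form as an end of a catenoid or a hyperplane. Results of this type have since been obtained for several other equations; see \cite{KKS,RS,HL2,LS,EM,FFS}. Those which concern \eqref{main} are compared with ours below.

We aim at a theorem which does not depend on the particular function $W$. We always assume that
\begin{itemize}
\item[(H1)] $W:\R^n\to\R$ is symmetric, and nondecreasing in each variable.
\end{itemize}
We say that $W$ is \emph{elliptic at} $\kappa$ if there are an open cube $Q$ centered at $\kappa$ and numbers $\Lambda\ge\lambda>0$ such that
\begin{equation}\label{ell}
\lambda t\le W(\xi+te_i)-W(\xi)\le\Lambda t\qquad\text{whenever }t\ge0\text{ and }\xi,\ \xi+te_i\in Q,
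\end{equation}
for $i=1,\ldots,n$. Our basic ellipticity hypothesis is
\begin{itemize}
\item[(H2)] $W$ is elliptic at $\kappa(p)$ for every $p\in\Sigma$.
\end{itemize}
It allows the equation to degenerate at infinity. The uniformly elliptic equations of \emph{minimal type} are those which satisfy the stronger condition
\begin{itemize}
\item[(H3)] $W(0)=0$, and \eqref{ell} holds with $Q=\R^n$.
\end{itemize}

We will use Alexandrov's method of moving planes \cite{Al}. On a noncompact hypersurface the first contact with the reflected part may escape to infinity. Schoen excludes this by means of the expansions of the ends and a flux formula. Equation \eqref{main} has no flux formula in general, and its ends have no common form. For example, let
\[
W(\kappa)=\Lambda\sum_{\kappa_i>0}\kappa_i+\lambda\sum_{\kappa_i<0}\kappa_i
\]
be Pucci's function. The ends of the rotational solutions have slope of order $|x|^{-\beta}$, where $\beta=(n-1)\Lambda/\lambda$ or $\beta=(n-1)\lambda/\Lambda$, according to the orientation. Every $\beta>0$ occurs, so an end may grow almost linearly. Moreover, this $W$ is not differentiable at the origin, and the equation cannot be linearized at the limiting hyperplane.

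Our first theorem shows that none of this affects the symmetry. By a \emph{catenoid} of \eqref{main} we mean a solution which is rotationally symmetric about a vertical line, does not meet that line, and is symmetric with respect to a horizontal hyperplane.

\begin{theorem}\label{thm1}
Assume (H1) and (H3). If a solution $\Sigma$ of \eqref{main} has two flat ends, then it is a catenoid. Up to translation, it is determined by its distance to the axis and by the side to which $\nu$ points.
\end{theorem}

The closest earlier result is due to Espinar and Mesa \cite{EM}. They treat surfaces in $\R^3$ of finite total curvature which satisfy an elliptic relation $H=g(H^2-K)$, of the kind introduced in \cite{ST}. If such a relation is written as $\kappa_2=f(\kappa_1)$, with $\kappa_1\ge\kappa_2$, then differentiability of $g$ at the origin forces $f'(0)=-1$.

The equations with $f'(0)\ne-1$ are not differentiable at umbilic points. Their rotational solutions were classified by Fern\'andez and Mira \cite{FM}, and their ends have recently been studied by Barbieri, G\'alvez, Lian and Zhang \cite{BGLZ} and by Benedetti \cite{Be}. As far as we know, the two-ended problem was open for these equations. Theorem~\ref{thm1} settles it.

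\begin{corollary}\label{cor}
Let $f\in C^{1,1}_{\rm loc}([0,\infty))$ satisfy $f(0)=0$ and $-1/\delta\le f'\le-\delta$ for some $\delta\in(0,1)$. A complete connected embedded surface in $\R^3$ with $\kappa_2=f(\kappa_1)$, finite total curvature and two ends is a catenoid, after a rigid motion.
\end{corollary}

For $n\ge3$, the only earlier results we know of concern the equations $\sigma_k(\kappa)=0$, where $\sigma_k$ is the $k$-th elementary symmetric polynomial. For $k\ge2$ these equations are elliptic where $\sigma_{k+1}\neq0$ (see \cite{HL1}), and they degenerate at $\kappa=0$. Hounie and Leite \cite{HL2} proved the analogue of Schoen's theorem for $k=2$, and de Lima and Sousa \cite{LS} proved it for $3k/2\le n<2k$. Both papers assume an expansion of the ends. We are not aware of any result in the range $k<n<3k/2$, where the rotational solutions grow faster than $|x|^{1/2}$. The next theorem covers all $k$ and $n$, and requires no expansion.

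\begin{theorem}\label{thm2}
Let $2\le k\le n-1$. Suppose that $\sigma_k(\kappa)=0$ and $\sigma_{k+1}(\kappa)\ne0$ on $\Sigma$, and that $\Sigma$ has two flat ends. Suppose also that each of the functions $u_\pm$ which is bounded has a limit at infinity. Then $\Sigma$ is a catenoid.
\end{theorem}

Both theorems are deduced from the following one. It needs neither uniform ellipticity nor $W(0)=0$, and it also allows conical ends.

\begin{theorem}\label{thm3}
Assume (H1) and (H2), and let $\Sigma$ be a solution of \eqref{main} with two graphical ends. Suppose that, for some constants $m_\pm\ge0$,
\begin{equation}\label{cone}
Du_+(x)-m_+\frac{x}{|x|}\to0,\qquad Du_-(x)+m_-\frac{x}{|x|}\to0\qquad\text{as }|x|\to\infty,
\end{equation}
and that
\begin{equation}\label{sep}
\limsup_{|x|\to\infty}u_-(x)<\liminf_{|x|\to\infty}u_+(x).
\end{equation}
Then $\Sigma$ is rotationally symmetric about a vertical line.
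\end{theorem}

The proof uses slightly tilted planes. This device is due to Korevaar, Kusner and Solomon \cite{KKS}, who introduced it for cylindrically bounded ends of constant mean curvature. Their Alexandrov function is also the tool of \cite{EM}. Our main observation is that a tilt, however small, dominates every term of an end except the leading one. Hence \eqref{cone} alone confines the contacts to a compact set, and the equation is never used at infinity.

The paper is organized as follows. Section~\ref{s2} contains the maximum principle for \eqref{main} and some notation. In Section~\ref{s3} we describe the moving plane method in a local form, which does not rely on unique continuation. Theorem~\ref{thm3} is proved in Section~\ref{s4}. In Section~\ref{s5} we prove Theorem~\ref{thm1} by verifying \eqref{sep}. The main step is to show that a flat end cannot be unbounded both above and below. Curvature estimates are not available under (H3) in high dimensions, so we obtain this from a second reflection argument. Section~\ref{s6} contains the proof of Theorem~\ref{thm2}.

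\section{Maximum principle considerations}\label{s2}

Reversing the normal replaces $W$ by $\widetilde W(\kappa)=-W(-\kappa)$, and this preserves each of the hypotheses (H1)--(H3). We may therefore choose the orientation freely. Equation \eqref{main} is invariant under all isometries of $\R^{n+1}$, provided the normal is carried along.

The first result is the touching principle. It is classical for smooth $W$, and a reader who is interested only in that case may take it for granted. A proof under our hypotheses is given in the Appendix.

\begin{proposition}\label{touch}
Assume (H1). Let $w_1,w_2$ be $C^2$ functions in a ball $B\subset\R^n$ centered at the origin, whose graphs satisfy \eqref{main} with the upward normal. Suppose that $w_1(0)=w_2(0)$ and $Dw_1(0)=Dw_2(0)$, and that $W$ is elliptic at the curvature vector of one of the two graphs over the origin. Then $w_1=w_2$ near the origin in each of the following cases:
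\begin{itemize}
\item[(i)] $w_1\ge w_2$ in $B$;
\item[(ii)] $w_2(\xi)=w_1(-\xi_1,\xi_2,\ldots,\xi_n)$ in $B$, and $w_1\ge w_2$ in $B\cap\{\xi_1>0\}$.
\end{itemize}
\end{proposition}

We will use the behavior of the ends through the following elementary lemma.

\begin{lemma}\label{far}
Let $v$ be Lipschitz continuous in $\R^n$, with $Dv(x)\to0$ as $|x|\to\infty$. For every $\delta>0$ there is $R$ such that
\[
|v(x)-v(y)|\le\delta|x-y|\qquad\text{for all }|x|\ge R,\ y\in\R^n .
\]
\end{lemma}

\begin{proof}
Let $L$ be the Lipschitz constant of $v$, and choose $r$ so that $|Dv|\le\delta/2$ outside $B_r$. If the segment $[x,y]$ misses $B_r$, the inequality is clear. Otherwise $|x-y|\ge R-r$ and $|v(x)-v(y)|\le\delta|x-y|/2+2rL$. It suffices to take $R=r+4rL/\delta$.
\end{proof}

Finally, we fix some notation. For $p\in\R^{n+1}$ we write $p=(p',z(p))$. By the Jordan--Brouwer theorem, $\R^{n+1}\setminus\Sigma$ has two components, and $\Sigma$ is the boundary of each of them. Under \eqref{ends}, we call $U$ the component which contains the region between the two graphs, and $V$ the other one. Thus $V$ contains the region above the graph of $u_+$, the region below the graph of $u_-$, and all points $(x,z)$ with $|x|\le\rho$ and $|z|$ large. Note that $V$ is the interior of $\ov V$. We let $\nu$ point into $V$, and we extend $u_\pm$ to $C^1$ functions on $\R^n$.

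\section{The moving plane method and its contact situations}\label{s3}

In this section we assume (H1) and (H2). We record the obstructions to reflecting $V$ into itself in a single closed set, which contains all directions at once. Let $\A$ be the set of triples $(p,t,\omega)\in\R^{n+1}\times[0,\infty)\times S^n$ such that
\[
p\in\ov V,\qquad p-t\omega\notin V,\qquad\text{and}\qquad \nu(p)\cdot\omega\ge0\ \text{ if }t=0.
\]
When $t=0$, the first two conditions say that $p\in\Sigma$. We call a triple \emph{strict} if $p\in V$ and $p-t\omega\in U$. This is an open condition. We set
\[
\mu(p,t,\omega)=p\cdot\omega-t/2 .
\]
Thus the reflection in the hyperplane $\{q\,:\,q\cdot\omega=\mu(p,t,\omega)\}$ exchanges $p$ and $p-t\omega$.

\begin{lemma}\label{closed}
The set $\A$ is closed.
\end{lemma}

\begin{proof}
Let $(p_j,t_j,\omega_j)\in\A$ converge to $(p,t,\omega)$. The first two conditions pass to the limit. Suppose that $t=0$, so that $p\in\Sigma$. If $t_j=0$ for infinitely many $j$, then $\nu(p)\cdot\omega\ge0$ by continuity. Otherwise, let $d$ be a $C^1$ function near $p$ which is positive in $V$, negative in $U$, and satisfies $Dd(p)=\nu(p)$. Then $d(p_j)-d(p_j-t_j\omega_j)\ge0$. We divide by $t_j$ and let $j\to\infty$.
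\end{proof}

Now fix $\omega\in S^n$ and $a\in\R$, and let $\Rf$ be the reflection in $T=\{p\cdot\omega=a\}$. We define the \emph{contact set}
\[
K(\omega,a)=\{p\ :\ p\cdot\omega\ge a,\ \ (p,\,2(p\cdot\omega-a),\,\omega)\in\A\}.
\]
It is closed, and it consists of the first entries of the triples of $\A$ with direction $\omega$ and $\mu=a$.

\begin{proposition}\label{contact}
Let $\OO\subset\R^{n+1}$ be open. Suppose that $\mu(p,t,\omega)\le a$ for every strict triple $(p,t,\omega)$ with $p\in\OO$. Set $K=K(\omega,a)\cap\OO$. Then $K\cup\Rf K$ is a relatively open subset of $\Sigma$.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{incl}
\Rf\big(V\cap\OO\cap\{p\cdot\omega>a\}\big)\subset V .
\end{equation}
Suppose that some $p\in V\cap\OO$ with $p\cdot\omega>a$ has $\Rf p\in U$. Then $(p,t,\omega)$ is strict for $t=2(p\cdot\omega-a)$, and hence also for slightly smaller $t$. These triples have $\mu>a$, which is excluded. So the left-hand side of \eqref{incl} lies in $\ov V$. Since it is open, it lies in $V$.

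Let $p\in K$. There are two possible situations.

\smallskip
\noindent(i) \emph{$p\notin T$.} We have $p\in\ov V$ and $\Rf p\notin V$. By \eqref{incl}, $p\notin V$ and $\Rf p\in\ov V$, so both points lie on $\Sigma$. Near $\Rf p$ we have $\Rf V\subset V$. Hence $\Rf\Sigma$ and $\Sigma$ are tangent at $\Rf p$, have the same normal there, and are ordered. By Proposition~\ref{touch}(i) they coincide near $\Rf p$. It follows that $K$ contains a neighborhood of $p$ in $\Sigma$, and $\Rf K$ contains a neighborhood of $\Rf p$ in $\Sigma$.

\smallskip
\noindent(ii) \emph{$p\in T$.} Now $p\in\Sigma$ and $\nu(p)\cdot\omega\ge0$. If this inequality were strict, we would have $p+s\omega\in V$ and $p-s\omega\in U$ for small $s>0$, contrary to \eqref{incl}. So $\nu(p)\cdot\omega=0$.

Take orthonormal coordinates $(\xi,\eta)\in\R^n\times\R$ centered at $p$, with the $\xi_1$-axis along $\omega$ and the $\eta$-axis along $\nu(p)$. Locally $V=\{\eta>w(\xi)\}$, where $w(0)=0$ and $Dw(0)=0$. By \eqref{incl},
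\[
w(\xi)\ge w(-\xi_1,\xi_2,\ldots,\xi_n)\qquad\text{for }\xi_1>0 .
\]
Proposition~\ref{touch}(ii) shows that $w$ is even in $\xi_1$ near the origin. Therefore the points of $\Sigma$ near $p$ with $\xi_1>0$ belong to $K$, and those with $\xi_1<0$ belong to $\Rf K$. Those with $\xi_1=0$ satisfy $\nu\cdot\omega=0$, so they belong to $K$ as well.
\end{proof}

For a compact hypersurface one would maximize $\mu$ over the triples with direction $\omega$, and apply Proposition~\ref{contact} with $\OO=\R^{n+1}$. In our case it is not even clear that $\mu$ is bounded above. The next section shows that it is when $\omega$ is horizontal, and that a contact occurs at a height chosen in advance.

\section{Symmetry for separated ends}\label{s4}

In this section we prove Theorem~\ref{thm3}. By \eqref{sep}, we can choose $z_0\in\R$ and enlarge $\rho$ so that
\[
u_-(x)<z_0<u_+(x)\qquad\text{for }|x|\ge\rho .
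\]
The section $D=\ov V\cap\{z=z_0\}$ is then compact. It is nonempty because $V$ is connected. Moreover, there is a compact set $C$ such that
\begin{equation}\label{outside}
\text{in }\{z\ge z_0\}\setminus C,\qquad V=\{z>u_+(x)\}\quad\text{and}\quad \ov V=\{z\ge u_+(x)\}.
\end{equation}

Fix a unit vector $e\in\R^n$. For $0\le\eps<\pi/2$ we set
\begin{equation}\label{tilt}
\omega_\eps=(ce,-s),\qquad c=\cos\eps,\quad s=\sin\eps .
\end{equation}
The following lemma is the only place where \eqref{cone} is used.

\begin{lemma}\label{compact}
Let $\eps>0$ and $a\in\R$. The set of pairs $(p,t)$ such that
\[
(p,t,\omega_\eps)\in\A,\qquad z(p)\ge z_0,\qquad \mu(p,t,\omega_\eps)\ge a
\]
is compact.
\end{lemma}

\begin{proof}
The set is closed by Lemma~\ref{closed}. Suppose that it contains a sequence with $|p|+t\to\infty$. We omit the index, and write $q=p-t\omega_\eps$ and $\mu=\mu(p,t,\omega_\eps)$. Since
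\[
z(q)=z(p)+st\ge z_0+st,
\]
we have $|p|+t\le C_1(1+|q|)$ for a constant $C_1$. Hence $|q|\to\infty$. Also
\[
|p|^2-|q|^2=2t\mu\ge-2|a|C_1(1+|q|),
\]
so $|p|\to\infty$. By \eqref{outside}, we eventually have
\begin{equation}\label{sides}
z(p)\ge u_+(p'),\qquad z_0\le z(q)\le u_+(q').
\end{equation}
In particular $|q'|\to\infty$. From the definition of $\mu$,
\begin{equation}\label{mid}
c\,e\cdot(p'+q')=2\mu+s\big(z(p)+z(q)\big)\ge2(a+sz_0).
\end{equation}

Suppose first that $t>0$ along a subsequence. Since $p'-q'=cte$, inequality \eqref{mid} gives
\[
|q'|-|p'|=-\frac{ct\,e\cdot(p'+q')}{|p'|+|q'|}\le\frac{2|a+sz_0|}{|q'|}\,t=o(1)\,t .
\]
We use \eqref{sides} and apply Lemma~\ref{far} to the function $u_+(x)-m_+|x|$. This yields
\[
st=z(q)-z(p)\le u_+(q')-u_+(p')\le m_+\big(|q'|-|p'|\big)+o(1)\,t\le o(1)\,t ,
\]
which is impossible because $s>0$.

It remains to consider $t=0$. Then $p=q$ lies on the graph of $u_+$, where $\nu$ is a positive multiple of $(-Du_+,1)$. The condition $\nu(p)\cdot\omega_\eps\ge0$, together with \eqref{cone} and \eqref{mid}, gives
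\[
s\le-c\,e\cdot Du_+(p')=-m_+\frac{c\,e\cdot p'}{|p'|}+o(1)\le o(1).
\]
This is again a contradiction.
\end{proof}

Next we show that, for a tilted direction, the maximum of $\mu$ is attained on $D$.

\begin{lemma}\label{bottom}
Let $\eps>0$ and let $(p,t,\omega_\eps)\in\A$, with $z(p)\ge z_0$. There is a triple $(p_\eps,t_\eps,\omega_\eps)\in\A$ such that $p_\eps\in D$ and $\mu(p_\eps,t_\eps,\omega_\eps)\ge\mu(p,t,\omega_\eps)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{compact}, $\mu$ attains a maximum $a$ over the triples of $\A$ which have direction $\omega_\eps$ and first entry in $\{z\ge z_0\}$. By the same lemma, the set
\[
K=K(\omega_\eps,a)\cap\{z\ge z_0\}
\]
is compact and nonempty. Suppose that it does not meet $\{z=z_0\}$. Then Proposition~\ref{contact}, with $\OO=\{z>z_0\}$, shows that $K\cup\Rf K$ is relatively open in $\Sigma$. This set is also compact, whereas $\Sigma$ is connected and noncompact. Hence $K$ meets $\{z=z_0\}$, and any point of the intersection can be taken as $p_\eps$.
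\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Set
\[
\alpha=\max\{\mu(p,t,\omega_0)\ :\ (p,t,\omega_0)\in\A,\ p\in D\}.
\]
There are such triples: take any $p\in D$ and $t$ large. The maximum is attained, because $D$ is compact, $\A$ is closed, and $\mu\to-\infty$ as $t\to\infty$. We claim that
\begin{equation}\label{claim}
\mu(p,t,\omega_0)\le\alpha\qquad\text{for every strict triple }(p,t,\omega_0).
\end{equation}

Suppose first that $z(p)\ge z_0$. For small $\eps>0$ the triple $(p,t,\omega_\eps)$ is still strict. Let $(p_\eps,t_\eps,\omega_\eps)$ be given by Lemma~\ref{bottom}. The points $p_\eps$ stay in $D$, and
\[
t_\eps/2\le p_\eps\cdot\omega_\eps-\mu(p,t,\omega_\eps)
\]
stays bounded as $\eps\to0$. By Lemma~\ref{closed}, a subsequence converges to a triple $(p_0,t_0,\omega_0)\in\A$ with $p_0\in D$. Therefore
\[
\mu(p,t,\omega_0)\le\mu(p_0,t_0,\omega_0)\le\alpha .
\]
If $z(p)\le z_0$, we apply the same argument to the reflection of $\Sigma$ in $\{z=z_0\}$. This reflection satisfies the hypotheses of the theorem, with the roles of the two ends exchanged, and has the same $D$ and $\alpha$. This proves \eqref{claim}.

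We can now use Proposition~\ref{contact} with $\omega=\omega_0$, $a=\alpha$ and $\OO=\R^{n+1}$. The set $K=K(\omega_0,\alpha)$ is closed and nonempty, so $K\cup\Rf K$ is nonempty, open and closed in $\Sigma$. It is therefore equal to $\Sigma$. Thus $\Sigma$ is symmetric with respect to the vertical hyperplane $\{x\cdot e=\alpha\}$.

This reflection preserves $V$, and hence $D$. So the hyperplane passes through the center of the smallest ball containing $D$, which does not depend on $e$. Since $e$ was arbitrary, $\Sigma$ is rotationally symmetric about the vertical line through this center.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

Flat ends satisfy \eqref{cone} with $m_\pm=0$. To apply Theorem~\ref{thm3} we need to establish \eqref{sep}.

\subsection{The height of a flat end}
For uniformly elliptic surfaces in $\R^3$, the next proposition is contained in \cite{BGLZ}. Our proof uses neither the dimension nor uniform ellipticity.

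\begin{proposition}\label{dich}
Assume (H1). Let $u\in C^2(\{|x|\ge\rho\})$ be a function whose graph satisfies \eqref{main} and (H2), and suppose that $Du\to0$ at infinity. Then either $u$ is bounded, or $u\to+\infty$, or $u\to-\infty$ as $|x|\to\infty$.
\end{proposition}

\begin{proof}
We orient the graph upward, replacing $W$ by $\widetilde W$ if necessary. Let $q\in\R^n$ with $|q|>2\rho$. Set $e=q/|q|$ and $a=|q|/2$, and let
\[
y^*=y+2(a-y\cdot e)e
\]
be the reflection of $\R^n$ which exchanges $0$ and $q$. We claim that
\begin{equation}\label{refl}
|u(y)-u(y^*)|\le M:=\max_{|\xi|=\rho}|u(\xi)-u(\xi^*)|\qquad\text{if }|y|>\rho\text{ and }y\cdot e<a .
\end{equation}

Let $\eps>0$ be small, let $\omega_\eps$, $c$, $s$ be as in \eqref{tilt}, and let $\Rf$ be the reflection in $\{p\cdot\omega_\eps=a\}$. For $|x|\ge\rho$ we have
\[
\Rf(x,u(x))=\big(Y(x),\,u(x)+s\,t(x)\big),
\]
where
\[
t(x)=2\big(c\,e\cdot x-s\,u(x)-a\big),\qquad Y(x)=x-c\,t(x)\,e .
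\]
On the closed set $G=\{x\,:\,|x|\ge\rho,\ t(x)\ge0,\ |Y(x)|\ge\rho\}$ we consider
\[
h(x)=u(Y(x))-u(x)-s\,t(x).
\]
This is the height of the graph above the reflected point. Since $a>\rho$ and $\eps$ is small, we have $t<0$ on $\{|x|=\rho\}$. We have $h=0$ where $t=0$, and Lemma~\ref{far} shows that $h\le0$ when $|x|$ is large.

Suppose that $H=\sup_Gh$ is positive. Then $Z=\{x\in G\,:\,h(x)=H\}$ is compact and nonempty. Let $x_0\in Z$ be a point with $|Y(x_0)|>\rho$, so that $x_0$ is interior to $G$. Reflect a small piece of the graph around $(x_0,u(x_0))$ by $\Rf$, and raise it by $H$. The resulting hypersurface lies above the graph of $u$ and touches it over $Y(x_0)$.

The two hypersurfaces have the same orientation. Indeed, $Du$ is bounded and the linear part of $\Rf$ turns the vertical direction by the angle $2\eps$, so the reflected normal still points upward. By Proposition~\ref{touch}(i), $h=H$ near $x_0$. A nonempty compact subset of $\R^n$ cannot be open, so $Z$ contains a point with $|Y|=\rho$. We have shown that
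\begin{equation}\label{hmax}
h\le\sup\{h^+(x)\ :\ x\in G,\ |Y(x)|=\rho\}\qquad\text{in }G,
\end{equation}
where the supremum of the empty set is understood to be zero.

We now let $\eps\to0$. If $x\in G$ and $|Y(x)|=\rho$, then substituting $x=Y+cte$ in the definition of $t$ gives
\[
(2c^2-1)\,t=2a-2c\,e\cdot Y+2s\,u(x).
\]
Here $|u(x)|\le C_1(1+\rho+t)$ for a constant $C_1$. Hence $t$ stays bounded and $x-Y(x)^*\to0$, uniformly over such points. So the upper limit of the right-hand side of \eqref{hmax} is at most $M$. On the other hand, if $y$ is as in \eqref{refl}, then $y^*\in G$ for small $\eps$, and $h(y^*)\to u(y)-u(y^*)$. Therefore $u(y)-u(y^*)\le M$. The same argument applies to $-u$ and $\widetilde W$, and \eqref{refl} follows.

Suppose now that $|u(q_j)|\le A$ along some sequence with $|q_j|\to\infty$. We use \eqref{refl} with $q=q_j$. Since $|y^*-q_j|=|y|$ and $Du\to0$, we have $u(y^*)-u(q_j)\to0$, uniformly for $y$ in bounded sets. Letting $j\to\infty$, we obtain
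\[
|u(y)|\le2A+\max_{|\xi|=\rho}|u(\xi)|\qquad\text{for every }|y|>\rho .
\]
So $u$ is bounded. If there is no such sequence, then $|u|\to\infty$. In that case $u$ has constant sign near infinity, because the exterior of a ball is connected.
\end{proof}

Uniform ellipticity enters only in the next lemma.

\begin{lemma}\label{limit}
In the situation of Proposition~\ref{dich}, assume (H3). If $u$ is bounded, then it has a limit at infinity.
\end{lemma}

\begin{proof}
Since $W(\kappa)=W(0)$, hypothesis (H3) gives
\[
\lambda\sum\kappa_i^+-\Lambda\sum\kappa_i^-\le0\le\Lambda\sum\kappa_i^+-\lambda\sum\kappa_i^- .
\]
As $Du$ is bounded, $u$ solves a linear equation $\operatorname{tr}(A(x)D^2u)=0$ with bounded, uniformly elliptic coefficients. The Krylov--Safonov Harnack inequality \cite[Theorem 4.3]{CC} therefore applies.

Let $\ell=\liminf_{|x|\to\infty}u$ and $\delta>0$. The function $u-\ell+\delta$ is positive outside a ball, and it is less than $2\delta$ at some points $q_j$ with $|q_j|\to\infty$. By a Harnack chain, $u\le\ell+C_1\delta$ on the spheres $\{|x|=|q_j|\}$ for large $j$, with $C_1$ independent of $j$ and $\delta$. The maximum principle extends this bound to the annuli between these spheres. Hence $\limsup u\le\ell+C_1\delta$, and we let $\delta\to0$.
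\end{proof}

\subsection{Proofs of Theorem \ref{thm1} and Corollary \ref{cor}}
We state the remaining argument separately, since it will be used again in Section~\ref{s6}.

\begin{proposition}\label{cat}
Assume (H1), (H2) and $W(0)=0$. Let $\Sigma$ be a solution of \eqref{main} with two flat ends, and suppose that each of $u_\pm$ has a limit $z_\pm\in[-\infty,+\infty]$ at infinity. Then the conclusions of Theorem~\ref{thm1} hold.
\end{proposition}

\begin{proof}
Clearly $z_-\le z_+$. If $z_-=z_+$, the height function on $\Sigma$ has a limit at infinity, so it attains a global maximum or minimum. Horizontal hyperplanes solve \eqref{main} with either orientation. By Proposition~\ref{touch}(i), the set where this extremum is attained is open and closed in $\Sigma$. Then $\Sigma$ lies in a horizontal hyperplane, contrary to $u_-<u_+$. Thus \eqref{sep} holds, and $\Sigma$ is rotationally symmetric by Theorem~\ref{thm3}.

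The generating curve is connected and tends to infinity along both graphs, so it has no endpoint on the axis. The distance $r$ to the axis therefore has a minimum $r_0>0$. The axis lies in $V$, so at a point where $r=r_0$ the normal $\nu$ is horizontal and points toward the axis. We translate this point to height zero and parametrize the curve by arc length $\tau$. Then
\begin{equation}\label{ode}
r'=\cos\theta,\qquad z'=\sin\theta,\qquad W\Big(\theta',\frac{\sin\theta}{r},\ldots,\frac{\sin\theta}{r}\Big)=0,
\end{equation}
with $(r,z,\theta)(0)=(r_0,0,\pi/2)$.

This initial value problem has at most one solution along which $W$ is elliptic. Indeed, suppose that two such solutions have the same values of $(r,z,\theta)$ at $\tau_0$. By (H1) and \eqref{ell}, they have the same value of $\theta'$ there. Near $\tau_0$, inequality \eqref{ell} then gives
\[
|\theta_1'-\theta_2'|\le\frac{(n-1)\Lambda}{\lambda}\,\Big|\frac{\sin\theta_1}{r_1}-\frac{\sin\theta_2}{r_2}\Big| ,
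\]
and the solutions agree near $\tau_0$ by Gronwall's inequality.

Hence $r_0$ determines the curve, once it is specified whether $W$ or $\widetilde W$ corresponds to the normal pointing into $V$. Finally, $(r(-\tau),-z(-\tau),\pi-\theta(-\tau))$ solves the same problem, so $\Sigma$ is symmetric with respect to $\{z=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition~\ref{dich} and Lemma~\ref{limit}, both $u_+$ and $u_-$ have limits in $[-\infty,+\infty]$. The result follows from Proposition~\ref{cat}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Extend $f$ to $\R$ by setting $f(t)=-t$ for $t<0$, and define
\[
W(\kappa_1,\kappa_2)=\min(\kappa_1,\kappa_2)-f(\max(\kappa_1,\kappa_2)).
\]
This function satisfies (H1) and (H3). It is shown in \cite{BGLZ} that, for these equations, an embedded end of finite total curvature is a graph over the exterior of a disc in some plane, with gradient tending to zero. Two such graphs over nonparallel planes intersect. So the two planes are parallel, and after a rotation the surface is properly embedded with two flat ends. Theorem~\ref{thm1} applies.
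\end{proof}

\section{The equations $\sigma_k=0$}\label{s6}

The polynomial $\sigma_k$ does not satisfy (H1). To prove Theorem~\ref{thm2} we replace it by one of its roots. The ellipticity computation below is essentially that of Hounie and Leite \cite{HL1}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathbf 1=(1,\ldots,1)$. By G\aa rding's theory of hyperbolic polynomials \cite{Ga,HaL}, for every $\kappa\in\R^n$ the polynomial $t\mapsto\sigma_k(\kappa-t\mathbf 1)$ has $k$ real roots
\[
t_1(\kappa)\le\ldots\le t_k(\kappa),
\]
and each $t_j$ is continuous and nondecreasing in every variable. Each $t_j$ is clearly symmetric, and $t_j(0)=0$.

Let $\kappa$ be the curvature vector at a point of $\Sigma$. Denote by $A_i$, $B_i$ and $C_i$ the values of $\sigma_{k-1}$, $\sigma_k$ and $\sigma_{k+1}$ at the vector obtained from $\kappa$ by deleting $\kappa_i$. Then
\[
0=\sigma_k(\kappa)=\kappa_iA_i+B_i,\qquad \sigma_{k+1}(\kappa)=\kappa_iB_i+C_i .
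\]
By Newton's inequality,
\[
A_i\,\sigma_{k+1}(\kappa)=A_iC_i-B_i^2\le0 .
\]
If $A_i=0$, then $B_i=0$. The polynomial $\prod_{l\ne i}(X+\kappa_l)$ has only real roots, so by Rolle's theorem the vanishing of two consecutive coefficients forces all lower ones to vanish. This gives $C_i=0$ and $\sigma_{k+1}(\kappa)=0$, contrary to the hypothesis. Therefore all the numbers $A_i=\partial\sigma_k/\partial\kappa_i$ are nonzero and have the same sign.

It follows that $0$ is a simple root, say $t_j(\kappa)=0$. The function $t_j$ is smooth near $\kappa$, with
\[
\frac{\partial t_j}{\partial\kappa_i}(\kappa)=\frac{A_i}{A_1+\ldots+A_n}>0 .
\]
The index $j$ is locally constant on $\Sigma$, hence constant. Thus $\Sigma$ solves \eqref{main} with $W=t_j$, and (H1), (H2) and $W(0)=0$ hold. By Proposition~\ref{dich} and the hypothesis on bounded ends, both $u_\pm$ have limits in $[-\infty,+\infty]$. We conclude by Proposition~\ref{cat}.
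\end{proof}

\begin{remark}
Embeddedness is used throughout, in order to orient $\Sigma$ and its reflections consistently. Schoen's theorem also holds for immersed minimal hypersurfaces, whose ends are not assumed to be parallel. We do not prove an immersed version of Theorem~\ref{thm1}. We also do not know whether the hypothesis on bounded ends in Theorem~\ref{thm2} can always be omitted.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{touch}]
The principal curvatures of the graph of $w$ are the eigenvalues of $S(D^2w,Dw)$, where
\[
S(M,p)=(1+|p|^2)^{-1/2}\,(I+p\otimes p)^{-1/2}\,M\,(I+p\otimes p)^{-1/2}.
\]
For $i=1,2$, let $S_i=S(D^2w_i,Dw_i)$, and let $\kappa^i$ be the vector of its eigenvalues in increasing order.

We first check that $\kappa^1(0)=\kappa^2(0)$. In case (ii) this holds because the two graphs are reflections of each other. In case (i) we have $S_1(0)\ge S_2(0)$, so $\kappa^1(0)\ge\kappa^2(0)$ componentwise. If these vectors were different, $W$ would be nondecreasing along the segment which joins them, and strictly increasing near the endpoint at which it is elliptic. This contradicts $W(\kappa^1(0))=W(\kappa^2(0))$.

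By continuity, near the origin both $\kappa^1$ and $\kappa^2$ lie in a cube on which \eqref{ell} holds. So does their componentwise minimum. Setting $\tau=\kappa^1-\kappa^2$, we obtain
\[
0=W(\kappa^1)-W(\kappa^2)\ge\lambda\sum\tau_j^+-\Lambda\sum\tau_j^- .
\]
Let $E=S_1-S_2$, and let $E^\pm\ge0$ be its positive and negative parts. Weyl's inequality gives $\tau_j\ge-\|E^-\|$ for every $j$. We also have
\[
\sum\tau_j^+\ge\sum\tau_j=\operatorname{tr}E\ge\|E^+\|-n\|E^-\| .
\]
Hence
\[
\|E^+\|\le n\,(1+\Lambda/\lambda)\,\|E^-\| .
\]

Now let $\varphi=w_1-w_2$. Since $D^2w_2$ is bounded near the origin,
\[
E=S(D^2\varphi,Dw_1)+O(|D\varphi|).
\]
For bounded $p$, the map $M\mapsto S(M,p)$ changes the norms of the positive and negative parts of $M$ by bounded factors. Therefore
\[
\|(D^2\varphi)^+\|\le C_1\|(D^2\varphi)^-\|+C_1|D\varphi|
\]
near the origin, for some $C_1\ge1$. This implies
\[
\operatorname{tr}(D^2\varphi)^+-nC_1\operatorname{tr}(D^2\varphi)^-\le nC_1|D\varphi| .
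\]
So $\varphi$ satisfies a linear inequality $\operatorname{tr}(A(\xi)D^2\varphi)+b(\xi)\cdot D\varphi\le0$, with $I\le A\le nC_1I$ and $|b|\le nC_1$.

In case (i), the strong maximum principle \cite[Theorem 3.5]{GT} gives $\varphi\equiv0$ near the origin. In case (ii), $\varphi$ is nonnegative in a half-ball, with $\varphi(0)=0$ and $D\varphi(0)=0$. By the same theorem and Hopf's lemma \cite[Lemma 3.4]{GT}, it vanishes in a smaller half-ball. Since $\varphi$ is odd in $\xi_1$, it vanishes near the origin.
\end{proof}

\end{document}
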